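\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\MR}{\mathit{MR}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Conv}{\mathcal{C}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
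\title{Invariance of Closed Sets for Non-autonomous Evolution Equations: A Necessary and Sufficient Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A(t)$ be the operators associated with a non-autonomous form which is merely measurable in time. Arendt, Dier and Ouhabaz gave a condition on the form which is sufficient for a closed convex set to be invariant for
\[ \dot u(t)+\A(t)u(t)=f(t). \]
We show that their condition is also necessary for invariance from all initial times, which answers a question of Dier. This is a special case of a necessary and sufficient criterion for an arbitrary family of non-empty closed sets $\Conv(t)$. We assume neither convexity, nor compactness, nor any regularity in $t$. The criterion remains valid for locally monotone operators. For quasi-linear equations with a compact embedding, where uniqueness may fail, it characterizes the existence of solutions which stay in $\Conv(t)$. Applications concern positivity, comparison and the number of sign changes.
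\end{abstract}

\section{Introduction}

In this article we characterize the closed sets, fixed or moving, which are invariant under the evolution defined by a non-autonomous form. The basic setting is as follows. Let $V$ and $H$ be separable Hilbert spaces over $\K=\R$ or $\mathbb C$, with a continuous and dense embedding $V\hookrightarrow H$. Let $\fra:[0,T]\times V\times V\to\K$ be a \emph{non-autonomous closed form}: it is measurable in $t$, sesquilinear in the other variables, and
\[
 \abs{\fra(t,u,v)}\le M\norm u_V\norm v_V,\qquad
 \Re\fra(t,v,v)+\omega\norm v_H^2\ge\alpha\norm v_V^2
\]
with constants $\alpha>0$ and $M,\omega\ge0$. Put $\langle\A(t)u,v\rangle=\fra(t,u,v)$ and let $f\in L^2(0,T;V')$. By Lions' theorem \cite[Chap.~III]{Sho97}, the equation
\begin{equation}\label{eq:linear}
 \dot u(t)+\A(t)u(t)=f(t)
\end{equation}
has exactly one solution $u\in H^1(s,T;V')\cap L^2(s,T;V)$ with prescribed value $u(s)\in H$, for each $s\in[0,T)$. A family of sets $\Conv(t)\subset H$ is \emph{invariant} if $u(s)\in\Conv(s)$ always implies $u(t)\in\Conv(t)$ for $t\ge s$.

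Consider first a fixed closed convex set $\Conv$ with orthogonal projection $P$. The main theorem of Arendt, Dier and Ouhabaz \cite[Theorem~2.2]{ADO14} states that $\Conv$ is invariant if, for a.e.\ $t$,
\begin{equation}\label{eq:ADO}
 P(V)\subset V\quad\text{and}\quad \Re\fra(t,Pv,v-Pv)\ge\Re\langle f(t),v-Pv\rangle\qquad(v\in V).
\end{equation}
For autonomous forms and $f=0$ this is Ouhabaz's criterion, which is also necessary \cite{Ouh96,MVV05}; a nonlinear autonomous version is due to Barth\'elemy \cite{Bar96}. Dier \cite[Section~4]{Die16} proved that invariance implies the inequality along solutions. He deduced \eqref{eq:ADO} under two additional assumptions: $\A(\cdot)$ is right-continuous in norm, and the solutions with data in a dense subspace of $V$ are continuous with values in $V$. He left open whether these assumptions are needed.

We show that they are not, and that convexity can be dropped as well. An arbitrary non-empty closed set $\Conv$ is invariant if and only if, for a.e.\ $t$ and every $v\in V$, there are $z_n\in\Conv\cap V$ with
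\begin{equation}\label{eq:sequence}
 \begin{gathered}
 \norm{v-z_n}_H\to\dist(v,\Conv),\\
 \liminf_{n\to\infty}\Re\big[\fra(t,z_n,v-z_n)-\langle f(t),v-z_n\rangle\big]\ge0 .
 \end{gathered}
\end{equation}
If $\Conv$ is weakly closed, or if $V\hookrightarrow H$ is compact, a nearest point can be used in place of the sequence (Theorem~\ref{thm:fixed}).

Our main result, Theorem~\ref{thm:main}, allows in addition an arbitrary dependence of the set on time. For convex sets $\Conv(t)$ with projections $P_t$, the necessary and sufficient condition becomes
\begin{multline}\label{eq:moving}
 \norm{v-P_tv}_H^2-\norm{v-P_sv}_H^2\\
 \le2\int_s^t\Re\big[\fra(r,P_rv,v-P_rv)-\langle f(r),v-P_rv\rangle\big]\dd r
\end{multline}
for all $v\in V$ and $s\le t$ (Theorem~\ref{thm:convex}). Linearity plays no role in the main theorem, and we prove it for locally monotone operators. In Section~\ref{sec:viability} we treat quasi-linear equations, for which uniqueness may fail. There the same criterion is equivalent to the existence of solutions which remain in $\Conv(t)$.

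For ordinary differential equations, criteria for non-convex sets go back to Nagumo, Bony and Brezis \cite{Nag42,Bon69,Bre70}; see \cite{FPR95} for measurable data and absolutely continuous families of sets. In infinite dimensions, Cannarsa, Da~Prato and Frankowska \cite{CDF20} characterize invariant closed sets through the distance function, for semilinear equations with a fixed self-adjoint principal part. Bothe \cite{Bot26} studies moving sets for perturbations of an accretive operator. Jiang and Keller \cite{JK25} characterize viability of a fixed closed set for locally monotone inclusions when $V\hookrightarrow H$ is compact. Their tangency condition is expressed through solutions of perturbed evolution equations, whereas ours involves only the form and the sets. These works admit perturbations which we do not consider.

Several ideas in the proofs are borrowed. Differentiating the squared distance along smooth approximations is the method of \cite{ADO14}. Restarting solutions in the set at the points of a partition is Dier's device \cite[Theorem~4.1]{Die16}. The scheme of Section~\ref{sec:viability} is a variant of the extremal aiming of Krasovskii and Subbotin, see \cite[Chap.~4]{CLSW98}.

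Section~\ref{sec:positivity} contains characterizations of positivity and comparison, and Section~\ref{sec:applications} treats a non-convex set for two concrete equations.

\section{Invariance of closed sets}\label{sec:invariance}

We work over $\R$. Complex spaces are included by passing to the real parts of the scalar product and of the duality. Let $V$ be a separable reflexive Banach space, continuously and densely embedded in a Hilbert space $H$. Fix $1<p<\infty$, with conjugate exponent $p'$, and put
\[ \MR(a,b):=L^p(a,b;V)\cap W^{1,p'}(a,b;V'). \]
We use the following facts \cite[Proposition~23.23]{Zei90}. The space $C^1([a,b];V)$ is dense in $\MR(a,b)$, and $\MR(a,b)\hookrightarrow C([a,b];H)$. For $u\in\MR(a,b)$ the function $\norm u_H^2$ is absolutely continuous with derivative $2\langle\dot u,u\rangle$.

Let $A:[0,T]\times V\to V'$ be measurable in $t$ and norm-to-weak continuous in the second variable. We assume that
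\begin{align}
 \norm{A(t,v)}_{V'}^{p'}&\le c(\norm v_H)\big(k(t)+\norm v_V^p\big),\label{eq:growth}\\
 \langle A(t,v),v\rangle&\ge\kappa\norm v_V^p-k(t)\big(1+\norm v_H^2\big),\label{eq:coercive}
\end{align}
where $\kappa>0$, $1\le k\in L^1(0,T)$, and $c:[0,\infty)\to[0,\infty)$ is increasing. A \emph{solution} is a function $u\in\MR(s,T)$, with $0\le s<T$, such that
\begin{equation}\label{eq:equation}
 \dot u(t)+A(t,u(t))=0\quad\text{a.e.}
\end{equation}
By \eqref{eq:coercive} and Gronwall's lemma, each solution satisfies
\begin{equation}\label{eq:apriori}
 \norm{u(t)}_H^2+2\kappa\int_s^t\norm u_V^p\dd r\le\big(1+\norm{u(s)}_H^2\big)e^{2\norm k_{L^1}} .
\end{equation}
In the spirit of \cite{LR10}, we call $A$ \emph{locally monotone} if for all $t$ and $v,z\in V$
\begin{equation}\label{eq:monotone}
 \langle A(t,v)-A(t,z),v-z\rangle\ge-c(\norm v_H)\big(k(t)+\norm v_V^p\big)\norm{v-z}_H^2 .
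\end{equation}
Equation \eqref{eq:linear} corresponds to $p=2$ and $A(t,v)=\A(t)v-f(t)$. This operator satisfies \eqref{eq:growth}, \eqref{eq:coercive} and \eqref{eq:monotone}.

Let $\Conv=(\Conv(t))_{t\in[0,T]}$ be any family of non-empty closed subsets of $H$, and write $d(t,x):=\inf_{z\in\Conv(t)}\norm{x-z}_H$.

\begin{definition}
The family $\Conv$ is \emph{invariant} if every solution $u\in\MR(s,T)$ with $u(s)\in\Conv(s)$ satisfies $u(t)\in\Conv(t)$ for all $t\in[s,T]$. It is \emph{viable} if for all $s\in[0,T)$ and $x\in\Conv(s)$ there is a solution with $u(s)=x$ and $u(t)\in\Conv(t)$ for all $t\in[s,T]$.
\end{definition}

Nearest points need not exist, so we use almost nearest ones. For $v\in V$ and $\xi\in V'$ put
\begin{multline*}
 h(t,v,\xi):=\lim_{\varepsilon\downarrow0}\ \sup\big\{\langle\xi+A(t,z),v-z\rangle:\\
 z\in\Conv(t)\cap V,\ \norm{v-z}_H\le d(t,v)+\varepsilon\big\},
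\end{multline*}
where $\sup\emptyset=-\infty$. Our criterion reads as follows.
\begin{itemize}
\item[(C)] For each $v\in V$ there is $\gamma_v\in L^1(0,T)$ such that $\gamma_v(t)\le h(t,v,0)$ a.e.\ and
\begin{equation}\label{eq:C}
 d(t,v)^2-d(s,v)^2\le2\int_s^t\gamma_v(r)\dd r\qquad(0\le s\le t\le T).
\end{equation}
\end{itemize}
The minorant $\gamma_v$ allows us to avoid any measurability hypothesis on $\Conv$.

\begin{theorem}\label{thm:main}
Let $\Conv$ be a family of non-empty closed subsets of $H$.
\begin{enumerate}
\item[\rm a)] If $\Conv$ is viable, then {\rm(C)} holds.
\item[\rm b)] If $A$ is locally monotone and {\rm(C)} holds, then $\Conv$ is invariant.
\end{enumerate}
Hence invariance, viability and {\rm(C)} are equivalent whenever $A$ is locally monotone and \eqref{eq:equation} is solvable for all initial data. In particular, they are equivalent for \eqref{eq:linear}.
\end{theorem}

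The proof rests on two lemmas. By \eqref{eq:growth}, \eqref{eq:coercive} and Young's inequality, for each $R>0$ there is $C_R$ such that
\begin{equation}\label{eq:basic}
 \langle\xi+A(t,z),v-z\rangle\le C_R\big(k(t)+\norm v_V^p+\norm\xi_{V'}^{p'}\big)-\tfrac\kappa2\norm z_V^p
\end{equation}
for all $t$, all $\xi\in V'$ and all $v,z\in V$ with $\norm z_H\le R$. We call a sequence $(z_n)$ in $\Conv(t)\cap V$ \emph{minimizing for $(t,v)$} if $\norm{v-z_n}_H\to d(t,v)$. Every such sequence satisfies $\limsup_n\langle\xi+A(t,z_n),v-z_n\rangle\le h(t,v,\xi)$.

\begin{lemma}\label{lem:h}
Let $t\in[0,T]$, $v\in V$ and $\xi\in V'$.
\begin{enumerate}
\item[\rm a)] If $\norm v_H+d(t,v)<R$, then $h(t,v,\xi)\le C_R(k(t)+\norm v_V^p+\norm\xi_{V'}^{p'})$.
\item[\rm b)] If $h(t,v,\xi)>-\infty$, then there is a minimizing sequence, bounded in $V$, with $\langle\xi+A(t,z_n),v-z_n\rangle\to h(t,v,\xi)$.
\item[\rm c)] The function $h(t,\cdot,\cdot)$ is upper semicontinuous on $V\times V'$.
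\end{enumerate}
\end{lemma}

\begin{proof}
Parts a) and b) follow from the definition and \eqref{eq:basic}. For c), let $(v_n,\xi_n)\to(v,\xi)$ and $h(t,v_n,\xi_n)\ge\lambda\in\R$. Choose $z_n\in\Conv(t)\cap V$ with
\[
 \norm{v_n-z_n}_H\le d(t,v_n)+\tfrac1n,\qquad\langle\xi_n+A(t,z_n),v_n-z_n\rangle\ge\lambda-\tfrac1n .
\]
Then $(z_n)$ is minimizing for $(t,v)$. It is bounded in $V$ by \eqref{eq:basic}, so $(A(t,z_n))$ is bounded in $V'$. Replacing $(v_n,\xi_n)$ by $(v,\xi)$ therefore changes the pairing by $o(1)$. Thus $h(t,v,\xi)\ge\lambda$.
\end{proof}

The second lemma is the key step. It extends the inequality in (C) from constant functions to all functions in $\MR$.

\begin{lemma}\label{lem:chain}
Assume {\rm(C)}. Let $[a,b]\subset[0,T]$ and $u\in\MR(a,b)$. Then there is $\gamma\in L^1(a,b)$ such that $\gamma(t)\le h(t,u(t),\dot u(t))$ a.e.\ and
\begin{equation}\label{eq:chain}
 d(t,u(t))^2-d(s,u(s))^2\le2\int_s^t\gamma(r)\dd r\qquad(a\le s\le t\le b).
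\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:C} the function $d(\cdot,0)$ is bounded. Hence $d(t,\cdot)^2$ is bounded and Lipschitz on bounded subsets of $H$, uniformly in $t$.

\emph{Step 1.} Let $u\in C^1([a,b];V)$ and $\varphi(t):=d(t,u(t))^2$. For $t<\sigma$, condition (C) with $v=u(\sigma)$ gives
\begin{equation}\label{eq:split}
 \varphi(\sigma)-\varphi(t)\le2\int_t^\sigma\gamma_{u(\sigma)}(r)\dd r+d(t,u(\sigma))^2-d(t,u(t))^2 .
\end{equation}
By Lemma~\ref{lem:h}~a) the right-hand side is at most $C\int_t^\sigma k$, with $C$ independent of $t$ and $\sigma$. So $\varphi$ is the sum of a non-increasing and an absolutely continuous function. It is therefore differentiable a.e., and \eqref{eq:chain} holds with $\gamma:=\varphi'/2\in L^1(a,b)$. It remains to bound $\varphi'$.

Let $Q:=\mathbb Q\cap[a,b]$ and, for $m\in\N$,
\[
 \Gamma_m(r):=\max\big\{-m,\ \sup\{\gamma_{u(\sigma)}(r):\sigma\in Q,\ \abs{\sigma-r}<1/m\}\big\}.
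\]
These functions are measurable, and integrable by Lemma~\ref{lem:h}~a). Almost every $t\in(a,b)$ is a point of differentiability of $\varphi$, is a Lebesgue point of all $\Gamma_m$, and satisfies $\gamma_{u(\sigma)}(t)\le h(t,u(\sigma),0)$ for all $\sigma\in Q$. Fix such a $t$. Dividing \eqref{eq:split} by $\sigma-t$ and letting $\sigma\downarrow t$ in $Q$, we obtain $\varphi'(t)\le2\Gamma_m(t)+L$, where
\[
 L:=\limsup_{\sigma\downarrow t}\frac{d(t,u(\sigma))^2-d(t,u(t))^2}{\sigma-t}\in\R .
\]
Lemma~\ref{lem:h}~c) gives $\lim_m\Gamma_m(t)\le h(t,u(t),0)$. Hence
\[ \varphi'(t)\le2h(t,u(t),0)+L, \]
and in particular $h(t,u(t),0)>-\infty$. Choose $(z_n)$ for $h(t,u(t),0)$ as in Lemma~\ref{lem:h}~b). We may assume that $z_n\rightharpoonup z$ in $H$. Then
\begin{align*}
 d(t,u(\sigma))^2&\le\lim_n\norm{u(\sigma)-z_n}_H^2\\
 &=d(t,u(t))^2+2(u(\sigma)-u(t)\,|\,u(t)-z)_H+\norm{u(\sigma)-u(t)}_H^2 .
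\end{align*}
Thus $L\le2(\dot u(t)\,|\,u(t)-z)_H$, and
\[
 \varphi'(t)\le2\lim_n\langle\dot u(t)+A(t,z_n),u(t)-z_n\rangle\le2h(t,u(t),\dot u(t)).
\]

\emph{Step 2.} For $u\in\MR(a,b)$ choose $u_n\in C^1([a,b];V)$ with $u_n\to u$ in $\MR(a,b)$, hence uniformly in $H$. After passing to a subsequence, $(u_n,\dot u_n)\to(u,\dot u)$ in $V\times V'$ a.e., and the functions $\norm{u_n}_V^p+\norm{\dot u_n}_{V'}^{p'}$ have a common integrable majorant. By Lemma~\ref{lem:h}~a), so do the functions $\gamma_n$ provided by Step~1. Put $\gamma:=\limsup_n\gamma_n$. Fatou's lemma yields \eqref{eq:chain}. In particular $\int_a^b\gamma>-\infty$, so $\gamma$ is integrable. Finally, $\gamma\le h(\cdot,u,\dot u)$ a.e.\ by Lemma~\ref{lem:h}~c).
\end{proof}

Note that \eqref{eq:chain} forces $t\mapsto d(t,u(t))^2$ to be of bounded variation. Gronwall's lemma can therefore be applied to this function.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
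a) Fix $v\in V$. Some solution lies in $\Conv(t)$ for all $t\in[0,T]$, so $d(\cdot,v)$ is bounded. By \eqref{eq:apriori} there is $R$, independent of $s$, which bounds in $H$ all solutions on $[s,T]$ with $\norm{v-u(s)}_H^2\le d(s,v)^2+1$. Put $g:=C_R(k+\norm v_V^p)$. If such a solution remains in the sets, then
\begin{equation}\label{eq:restart}
 d(t,v)^2\le\norm{v-u(t)}_H^2=\norm{v-u(s)}_H^2+2\int_s^t\langle A(r,u),v-u\rangle\dd r,
\end{equation}
and the integrand is at most $g$ by \eqref{eq:basic}. Taking the infimum over these initial values gives
\begin{equation}\label{eq:rough}
 d(t,v)^2-d(s,v)^2\le2\int_s^tg\dd r\qquad(s\le t).
\end{equation}
In particular $d(\cdot,v)$ has at most countably many discontinuities.

Let $n\in\N$ and $t_j=jT/n$. On each interval $[t_j,t_{j+1})$ let $z_n$ be the restriction of a solution which starts at time $t_j$, remains in the sets, and satisfies $\norm{v-z_n(t_j)}_H^2\le d(t_j,v)^2+n^{-2}$. Put
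\[
 g_n(t):=\langle A(t,z_n(t)),v-z_n(t)\rangle\le g(t),\qquad\gamma_v:=\limsup_ng_n .
\]
For $t\in[t_j,t_{j+1})$ we have
\[
 d(t,v)^2\le\norm{v-z_n(t)}_H^2\le d(t_j,v)^2+n^{-2}+2\int_{t_j}^tg\dd r .
\]
At almost every $t$ the function $d(\cdot,v)$ is continuous and all $z_n(t)$ lie in $V$. For such $t$ the sequence $(z_n(t))$ is minimizing for $(t,v)$. Hence $\gamma_v\le h(\cdot,v,0)$ a.e.

Given $s<t$, let $J_n$ be the union of the partition intervals contained in $[s,t]$. We use \eqref{eq:restart} on each of them, and \eqref{eq:rough} on the rest of $[s,t]$. This gives
\[
 d(t,v)^2-d(s,v)^2\le\frac1n+2\int_{J_n}g_n\dd r+2\int_{[s,t]\setminus J_n}g\dd r .
\]
Fatou's lemma now yields \eqref{eq:C}. Since $\gamma_v\le g$, it also follows that $\gamma_v$ is integrable.

b) Let $u$ be a solution with $u(s)\in\Conv(s)$. The function $\rho:=c(\norm u_H)(k+\norm u_V^p)$ is integrable. By \eqref{eq:monotone}, for a.e.\ $t$ and all $z\in V$,
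\[
 \langle\dot u+A(t,z),u-z\rangle=-\langle A(t,u)-A(t,z),u-z\rangle\le\rho\norm{u-z}_H^2 .
\]
Thus $h(t,u(t),\dot u(t))\le\rho(t)\,d(t,u(t))^2$. Lemma~\ref{lem:chain} gives
\[ d(t,u(t))^2\le2\int_s^t\rho(r)\,d(r,u(r))^2\dd r\qquad(t\in[s,T]), \]
and Gronwall's lemma shows that $d(t,u(t))=0$ for all $t\in[s,T]$.
\end{proof}

For the rest of this section we return to the linear equation \eqref{eq:linear}. Here we have the following semicontinuity property. If $(z_n)$ is bounded in $V$ and $z_n\to z$ in $H$, then $z\in V$ and
\begin{equation}\label{eq:weak}
 \limsup_n\langle A(t,z_n),v-z_n\rangle\le\langle A(t,z),v-z\rangle\qquad(v\in V).
\end{equation}
Indeed, $z_n\rightharpoonup z$ in $V$, the pairing on the left equals $\langle A(t,v),v-z_n\rangle-\Re\fra(t,v-z_n,v-z_n)$, and $w\mapsto\Re\fra(t,w,w)+\omega\norm w_H^2$ is the square of an equivalent norm on $V$.

We first consider a fixed set, and the inequality
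\begin{equation}\label{eq:nearest}
 \Re\fra(t,z,v-z)\ge\Re\langle f(t),v-z\rangle .
\end{equation}
Nearest points always refer to the norm of $H$.

\begin{theorem}\label{thm:fixed}
Let $\Conv\subset H$ be non-empty and closed. Consider the following assertions.
\begin{enumerate}
\item[\rm(i)] $\Conv$ is invariant for \eqref{eq:linear}.
\item[\rm(ii)] There is a null set $N$ such that, for all $t\notin N$ and $v\in V$, some sequence in $\Conv\cap V$ satisfies \eqref{eq:sequence}.
\item[\rm(iii)] There is a null set $N$ such that, for all $v\in V$, every nearest point $z$ of $v$ in $\Conv$ lies in $V$ and satisfies \eqref{eq:nearest} for all $t\notin N$.
\item[\rm(iv)] Every $v\in V$ has a nearest point $z$ in $\Conv$ which lies in $V$ and satisfies \eqref{eq:nearest} for a.e.\ $t$.
\end{enumerate}
Then {\rm(iv)$\Rightarrow$(i)$\Leftrightarrow$(ii)$\Rightarrow$(iii)}. If $V\hookrightarrow H$ is compact, then {\rm(i)$\Leftrightarrow$(iv)}. If $\Conv$ is weakly closed, all four assertions are equivalent. In particular, a closed convex set is invariant if and only if \eqref{eq:ADO} holds for a.e.\ $t$.
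\end{theorem}

\begin{proof}
Each of (ii) and (iv) gives (C) with $\gamma_v=0$, and hence (i).

Assume (i). Then (C) holds, and the left-hand side of \eqref{eq:C} vanishes. So $h(t,v,0)\ge\gamma_v(t)\ge0$ for a.e.\ $t$. Choose one null set $N$ for all $v$ in a countable dense subset of $V$. By Lemma~\ref{lem:h}~c), $h(t,v,0)\ge0$ for all $t\notin N$ and all $v\in V$. Lemma~\ref{lem:h}~b) now gives (ii), with sequences which are bounded in $V$.

To deduce (iii), let $z$ be a nearest point of $v\in V$. Let $s<T$ be a Lebesgue point of $k$, and let $u$ be the solution with $u(s)=z$. It stays in $\Conv$, so by \eqref{eq:basic}
\[
 0\le\norm{v-u(t)}_H^2-\norm{v-z}_H^2\le\int_s^t\big[2C_R(k+\norm v_V^2)-\kappa\norm u_V^2\big]\dd r .
\]
Hence the means of $\norm u_V^2$ over $(s,t)$ stay bounded as $t\downarrow s$. Thus $(u(t_n))$ is bounded in $V$ for some $t_n\downarrow s$. As $u(t_n)\to z$ in $H$, we obtain $z\in V$.

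Now put $v_0:=(v+z)/2\in V$. Let $t\notin N$ and take a sequence $(z_n)$ as in (ii) for $v_0$. By the parallelogram law,
\[
 \norm{v-z_n}_H^2+\norm{z-z_n}_H^2=2\norm{v_0-z_n}_H^2+\tfrac12\norm{v-z}_H^2\le\norm{v-z}_H^2+o(1).
\]
Since $\norm{v-z_n}_H\ge\norm{v-z}_H$, it follows that $z_n\to z$ in $H$. By \eqref{eq:weak} we get $\langle A(t,z),v_0-z\rangle\ge0$, which is \eqref{eq:nearest}.

Finally, (iii) implies (iv) as soon as every $v\in V$ has a nearest point. This is the case if $\Conv$ is weakly closed. It is also the case if (i) holds and $V\hookrightarrow H$ is compact, because the sequences in (ii) then have subsequences converging in $H$.
\end{proof}

Assertion (ii) involves each time separately. Applying the theorem also to the autonomous forms $\fra(\tau,\cdot,\cdot)$ therefore gives the following.

\begin{corollary}
A closed set is invariant for \eqref{eq:linear} if and only if, for a.e.\ $\tau\in[0,T]$, it is invariant for the autonomous equation $\dot u+\A(\tau)u=f(\tau)$.
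\end{corollary}

Next we consider moving convex sets.

\begin{theorem}\label{thm:convex}
Let the sets $\Conv(t)$ be non-empty, closed and convex, with projections $P_t$. The family is invariant for \eqref{eq:linear} if and only if the following holds for each $v\in V$: we have $P_tv\in V$ for a.e.\ $t$, the integrand in \eqref{eq:moving} belongs to $L^1(0,T)$, and \eqref{eq:moving} holds for $0\le s\le t\le T$.
\end{theorem}

\begin{proof}
By convexity, every minimizing sequence for $(t,v)$ converges to $P_tv$ in $H$. So Lemma~\ref{lem:h}~b) and \eqref{eq:weak} show that $h(t,v,0)=\langle A(t,P_tv),v-P_tv\rangle$ if $P_tv\in V$, and $h(t,v,0)=-\infty$ otherwise. Thus the stated condition implies (C).

Conversely, assume (C). Then $P_tv\in V$ a.e., and $h(\cdot,v,0)$ lies between $\gamma_v$ and the integrable bound of Lemma~\ref{lem:h}~a). It remains to check measurability. For $w\in V$ we have
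\[ 2(v-P_tv\,|\,w)_H=\lim_n n\big(d(t,v+w/n)^2-d(t,v)^2\big), \]
and the functions on the right are of bounded variation in $t$ by \eqref{eq:C}. Since $V$ is dense in $V'$, the map $t\mapsto P_tv\in V$ is weakly measurable. It is measurable by Pettis' theorem, and hence so is $h(\cdot,v,0)$.
\end{proof}

\begin{remark}
Three examples explain the form of Theorem~\ref{thm:fixed}.

a) \emph{All initial times are needed.} The definition in \cite{ADO14} refers to $s=0$ only, although \eqref{eq:ADO} gives invariance from every $s$. For the weaker notion \eqref{eq:ADO} is not necessary. Take $V=H=\R$, $\fra=0$, $\Conv=[0,\infty)$ and $f(t)=T-2t$.

b) \emph{Sequences cannot be replaced by nearest points in general.} Let $H=\ell^2(\N\times\N)$, with unit vectors $e_{jm}$, and let $\norm v_V^2=\sum_{j,m\ge1}(2^jm)^2\abs{v_{jm}}^2$. Let $\Conv$ be the closed set of all vectors $\sum_j2^{-j}(1+1/m_j)e_{jm_j}$ with $m_j\in\N$. Given $v\in V$, choose $j$ with $2^jm\abs{v_{jm}}\le1/2$ for all $m$. The $j$-th row $v_j$ of $v$ then satisfies
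\[ \norm{v_j-2^{-j}(1+1/m)e_{jm}}_H^2\ge\norm{v_j}_H^2+4^{-j}(1+1/m), \]
while the left-hand side tends to $\norm{v_j}_H^2+4^{-j}$ as $m\to\infty$. So $v$ has no nearest point, and (iii) holds vacuously. But $\Conv\cap V=\emptyset$, so (ii) fails for every form with domain $V$. If instead $V=H$, $\fra=0$ and $f=0$, the same set satisfies (i) but not (iv).

c) \emph{Separability is needed for the common null set.} Let $V=H=\ell^2([0,T])$, $f=0$ and $\fra(t,u,v)=-u_tv_t$. All solutions are constant, so the unit ball is invariant. Yet \eqref{eq:ADO} fails at each $t$ for $v=2e_t$.
\end{remark}

\section{Viability for quasi-linear equations}\label{sec:viability}

Without uniqueness, (C) need not imply invariance: consider $\dot u=\abs u^{1/2}$ and $\Conv=\{0\}$. We show that it still characterizes viability.

In this section $p\ge2$ and the embedding $V\hookrightarrow H$ is compact. Let $A(t,v)=B(t,v,v)$, where $B:[0,T]\times H\times V\to V'$ is measurable in $t$, is continuous on $H\times V$ for each $t$, and satisfies
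\begin{align}
 \norm{B(t,w,v)}_{V'}^{p'}&\le k(t)+M\norm v_V^p,\label{eq:B1}\\
 \langle B(t,w,v)-B(t,w,z),v-z\rangle&\ge\beta\norm{v-z}_V^p-\omega\norm{v-z}_H^2\label{eq:B2}
\end{align}
with $\beta>0$ and $M,\omega\ge0$. After enlarging $k$, the operators $A$ and $B(\cdot,w,\cdot)$ satisfy \eqref{eq:growth} and \eqref{eq:coercive}, uniformly in $w$. For fixed $w\in H$, the equation $\dot u+B(t,w,u)=0$ has a solution in $\MR(s,T)$ for every initial value in $H$. This is the existence theorem for monotone coercive operators \cite[Theorem~30.A]{Zei90}, applied to $e^{-\omega t}u$.

\begin{theorem}\label{thm:viability}
Under these assumptions, a family of non-empty closed sets is viable if and only if {\rm(C)} holds.
\end{theorem}

We shall freeze the argument $w$ at an almost nearest point. The difficulty is that nearest points in a non-convex set may jump. For this reason we measure the distance from a slightly shifted point, whose nearest points are localized.

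\begin{proof}
In view of Theorem~\ref{thm:main}~a), we assume (C) and prove viability. It suffices to treat the initial time $0$. Let $x\in\Conv(0)$.

\emph{Step 1: the scheme.} Let $n$ run through the powers of $2$. Put $t_j=jT/n$ and $I_j=[t_j,t_{j+1})$. Start with $u_n(0)=x$. Given $u_n(t_j)$, choose $w\in\Conv(t_j)$ with
\[ \norm{u_n(t_j)-w}_H^2\le d(t_j,u_n(t_j))^2+n^{-2}. \]
On $I_j$ put $w_n(t):=w$, and let $u_n$ and $y_n$ solve $\dot u+B(t,w,u)=0$ with initial values $u_n(t_j)$ and $w$, respectively. Define $u_n(t_{j+1})$ by continuity.

The proof of \eqref{eq:apriori} and the bound \eqref{eq:B1} show that $(u_n)$ is bounded in $\MR(0,T)$. Since $d(\cdot,0)$ is bounded, $w_n(t)$ and then $y_n(t)$ are bounded in $H$, uniformly in $n$ and $t$. Put
\[ \varphi_n(t):=d(t,u_n(t))^2,\qquad X_n:=k+\norm{u_n}_V^p,\qquad Y_n:=X_n+\norm{y_n}_V^p . \]
For a parameter $\theta\in(0,1/2]$ let $v_n:=(1-\theta)u_n+\theta y_n$ and
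\[ \Delta_n(t):=d(t,v_n(t))^2+\theta(1-\theta)\norm{u_n(t)-y_n(t)}_H^2-(1-\theta)\varphi_n(t). \]
Note that $u_n$, $w_n$ and $y_n$ do not depend on $\theta$. Below, $C$ denotes constants independent of $n$, $j$, $t$ and $\theta$. For $z\in H$ we have the identity
\[
 \norm{v_n-z}_H^2+\theta(1-\theta)\norm{u_n-y_n}_H^2=(1-\theta)\norm{u_n-z}_H^2+\theta\norm{y_n-z}_H^2 .
\]
Taking $t=t_j$ and $z=y_n(t_j)$ shows that $\Delta_n(t_j)\le n^{-2}$. The identity also gives
\begin{equation}\label{eq:localize}
 \theta\norm{y_n(t)-z}_H^2\le\Delta_n(t)+\norm{v_n(t)-z}_H^2-d(t,v_n(t))^2\qquad(z\in\Conv(t)),
\end{equation}
and in particular $\Delta_n\ge0$.

Apply Lemma~\ref{lem:chain} to $v_n$ on each $[t_j,t_{j+1}]$, extending $y_n|_{I_j}$ continuously to the right endpoint. We obtain $\gamma_n\in L^1(0,T)$ with $\gamma_n\le h(\cdot,v_n,\dot v_n)$ a.e.\ and
\begin{equation}\label{eq:onestep}
 (1-\theta)\big(\varphi_n(t)-\varphi_n(t_j)\big)+\Delta_n(t)\le n^{-2}+\int_{t_j}^tG_n\dd r\qquad(t_j\le t\le t_{j+1}),
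\end{equation}
where
\[ G_n:=2\gamma_n+2\theta(1-\theta)\langle\dot u_n-\dot y_n,u_n-y_n\rangle . \]
At $t=t_{j+1}$ the term $\Delta_n(t)$ in \eqref{eq:onestep} is formed with this extension, and it is still non-negative. Summation gives
\begin{equation}\label{eq:summed}
 (1-\theta)\varphi_n(t)\le\frac1n+\int_0^tG_n\dd r\qquad(0\le t\le T).
\end{equation}

\emph{Step 2: bounds.} Since $\theta^p\le\theta^{p'}$, Lemma~\ref{lem:h}~a) and \eqref{eq:B1} give $\gamma_n\le C(X_n+\theta^{p'}\norm{y_n}_V^p)$. By \eqref{eq:B2},
\[ \langle\dot u_n-\dot y_n,u_n-y_n\rangle\le CX_n-2^{1-p}\beta\norm{y_n}_V^p . \]
Therefore
\[ G_n\le CX_n+\big(C\theta^{p'}-2^{1-p}\beta\theta\big)\norm{y_n}_V^p . \]
For one sufficiently small $\theta$ the bracket is negative, and \eqref{eq:summed} with $t=T$ shows that $(Y_n)$ is bounded in $L^1(0,T)$.

From now on $\theta$ is arbitrary again. We have $G_n\le CY_n$. Lemmas~\ref{lem:chain} and \ref{lem:h}~a), applied to $u_n$, give $\varphi_n(t_{j+1})-\varphi_n(t)\le C\int_{I_j}Y_n$ for $t\in I_j$. We insert this into \eqref{eq:onestep} and apply Lemma~\ref{lem:reflection} to $y_n$. For $t\in I_j$ this yields
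\begin{multline*}
 \Delta_n(t)+\norm{y_n(t)-w_n(t)}_H^2\\
 \le(1-\theta)\big(\varphi_n(t_j)-\varphi_n(t_{j+1})\big)+n^{-2}+C\int_{I_j}Y_n\dd r .
\end{multline*}
Integrate over $I_j$ and sum over $j$. As $\varphi_n(0)=0$, the integral of the left-hand side over $(0,T)$ is at most $C/n$. These bounds are summable over the powers of $2$. Hence
\begin{equation}\label{eq:ae}
 \Delta_n(t)\to0\quad\text{and}\quad\norm{y_n(t)-w_n(t)}_H\to0\qquad\text{for a.e.\ }t .
\end{equation}

\emph{Step 3: strong convergence.} By the Aubin--Lions lemma \cite[Proposition~III.1.3]{Sho97}, the embedding $\MR(0,T)\hookrightarrow L^p(0,T;H)$ is compact. So we may assume that $u_n\rightharpoonup u$ in $\MR(0,T)$, and that $u_n\to u$ in $L^p(0,T;H)$ and a.e.\ in $H$. Then $u(0)=x$, which implies $\int_0^T\langle\dot u_n-\dot u,u_n-u\rangle\dd t\ge0$. With $E_n:=\langle B(\cdot,w_n,u),u_n-u\rangle$, inequality \eqref{eq:B2} therefore gives
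\[
 \beta\int_0^T\norm{u_n-u}_V^p\dd t\le\int_0^T\big[\omega\norm{u_n-u}_H^2-\langle\dot u,u_n-u\rangle-E_n\big]\dd t .
\]
The integrals of the first two terms on the right tend to $0$. The sequence $(E_n)$ is uniformly integrable by H\"older's inequality, since
\[ \abs{E_n}\le(k+M\norm u_V^p)^{1/p'}\norm{u_n-u}_V . \]
Fix $t$ outside a null set, and consider a subsequence along which $Y_n(t)$ is bounded. Then $u_n(t)\rightharpoonup u(t)$ in $V$. Moreover $(y_n(t))$ is relatively compact in $H$, and by \eqref{eq:ae} so is $(w_n(t))$. Hence $(B(t,w_n(t),u(t)))$ is relatively compact in $V'$, and $E_n(t)\to0$ along this subsequence. Lemma~\ref{lem:vitali} shows that $E_n\to0$ in $L^1(0,T)$. Thus $u_n\to u$ in $L^p(0,T;V)$, and we may assume that $u_n(t)\to u(t)$ in $V$ a.e.

\emph{Step 4: the distance tends to zero.} Define
\begin{multline*}
 e_n(t):=\sup\big\{\norm{B(t,z,u_n(t))-B(t,w_n(t),u_n(t))}_{V'}:\\
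 z\in H,\ \theta\norm{y_n(t)-z}_H^2<\Delta_n(t)+1/n\big\}.
\end{multline*}
This function is measurable, because $z$ may be restricted to a countable dense subset of $H$. Since $e_n^{p'}\le CX_n$, the sequence $(e_n^{p'})$ is uniformly integrable by Step~3. Along a subsequence on which $Y_n(t)$ is bounded, $(y_n(t))$ is relatively compact in $H$. So \eqref{eq:ae} and the continuity of $B(t,\cdot,\cdot)$ give $e_n(t)\to0$ along it, for a.e.\ $t$. By Lemma~\ref{lem:vitali}, $e_n\to0$ in $L^{p'}(0,T)$ for each fixed $\theta$.

We claim that
\begin{equation}\label{eq:claim}
 \gamma_n\le\omega\varphi_n+Ce_nY_n^{1/p}+C\theta Y_n\quad\text{a.e.}
\end{equation}
Only times $t$ with $0<\gamma_n(t)\le h(t,v_n(t),\dot v_n(t))$ need to be considered. Fix one, and choose a sequence $(z_i)$ for $h(t,v_n,\dot v_n)$ as in Lemma~\ref{lem:h}~b). For large $i$ we have $\norm{z_i}_V^p\le CY_n$ by \eqref{eq:basic}, and $z_i$ is admissible in the definition of $e_n(t)$ by \eqref{eq:localize}. Using first $v_n-u_n=\theta(y_n-u_n)$ and then \eqref{eq:B2}, we find
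\begin{align*}
 \langle\dot v_n+A(t,z_i)&,v_n-z_i\rangle\\
 &\le\langle B(t,z_i,z_i)-B(t,w_n,u_n),u_n-z_i\rangle+C\theta Y_n\\
 &\le\omega\norm{u_n-z_i}_H^2+\langle B(t,z_i,u_n)-B(t,w_n,u_n),u_n-z_i\rangle+C\theta Y_n\\
 &\le\omega\norm{u_n-z_i}_H^2+Ce_nY_n^{1/p}+C\theta Y_n .
\end{align*}
Since $\norm{v_n-u_n}_H\le C\theta$, we have $\limsup_i\norm{u_n-z_i}_H^2\le\varphi_n+C\theta$. As $Y_n\ge1$, this proves \eqref{eq:claim}.

Now $G_n\le2\gamma_n+C\theta Y_n$. Hence \eqref{eq:summed}, \eqref{eq:claim} and Gronwall's lemma give
\[ \sup_{[0,T]}\varphi_n\le C\big(1/n+\norm{e_n}_{L^{p'}}+\theta\big). \]
We let $n\to\infty$ and then $\theta\to0$, and conclude that $\varphi_n\to0$ uniformly.

\emph{Step 5: the limit.} By \eqref{eq:B2}, on $I_j$ we have $\norm{u_n-y_n}_H^2\le e^{2\omega T}(\varphi_n(t_j)+n^{-2})$. Together with \eqref{eq:ae}, this shows that $w_n(t)\to u(t)$ in $H$ a.e. Thus $B(\cdot,w_n,u_n)\to A(\cdot,u)$ a.e., and in $L^{p'}(0,T;V')$ by Vitali's theorem. So $u$ is a solution, and $u_n\to u$ in $\MR(0,T)$, hence uniformly in $H$. It follows that $d(t,u(t))^2=\lim_n\varphi_n(t)=0$ for every $t$.
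\end{proof}

We do not know whether Theorem~\ref{thm:viability} extends to all pseudo-monotone operators satisfying \eqref{eq:growth} and \eqref{eq:coercive}.

\section{Positivity and comparison}\label{sec:positivity}

We consider \eqref{eq:linear} in a separable real space $H=L^2(\Omega,\mu)$. The conditions in the first proposition were shown to be sufficient in \cite[Proposition~3.1]{ADO14}.

\begin{proposition}
The positive cone of $H$ is invariant if and only if $v^+\in V$ for all $v\in V$ and, for a.e.\ $t$,
\[ \fra(t,v^+,v^-)\le0\quad\text{and}\quad\langle f(t),v^-\rangle\ge0\qquad(v\in V). \]
\end{proposition}

\begin{proof}
Here $Pv=v^+$, so the inequality in \eqref{eq:ADO} reads $\fra(t,v^+,v^-)\le\langle f(t),v^-\rangle$. The two stated inequalities imply it. Conversely, they follow from it if we replace $v$ by $\lambda v^+-v^-$ and let $\lambda\to\infty$ and $\lambda\downarrow0$. Now apply Theorem~\ref{thm:fixed}.
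\end{proof}

We can also describe all barriers for which a comparison principle holds. For each $t$ let $\psi(t):\Omega\to(-\infty,\infty]$ be measurable with $\psi(t)^-\in H$. Nothing is assumed about the dependence on $t$.

\begin{proposition}
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] For each $s$, every solution with $u(s)\le\psi(s)$ satisfies $u(t)\le\psi(t)$ for all $t\ge s$.
\item[\rm(ii)] For each $v\in V$, the function $w(t):=(v-\psi(t))^+$ has values in $V$ a.e., and
\[ \norm{w(t)}_H^2-\norm{w(s)}_H^2\le2\int_s^t\big[\fra(r,v-w,w)-\langle f,w\rangle\big]\dd r\qquad(s\le t), \]
with an integrand in $L^1(0,T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:convex} to $\Conv(t)=\{x\in H:x\le\psi(t)\}$, for which $P_tv=v\wedge\psi(t)$.
\end{proof}

For $\psi=1$ and $f=0$, this shows that the sub-Markovian criterion of \cite[Proposition~3.2]{ADO14}, required for a.e.\ $t$, is also necessary.

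\section{Applications}\label{sec:applications}

We illustrate the criterion with a non-convex set in the real space $H=L^2(0,1)$. Fix $N\in\N$. Let $\Sigma_N$ be the set of step functions $\sigma:(0,1)\to\{-1,1\}$ with at most $N$ jumps. Then
\[ \Conv_N:=\{u\in H:\sigma u\ge0\text{ a.e.\ for some }\sigma\in\Sigma_N\} \]
is the set of functions with at most $N$ sign changes. It is closed, because every sequence in $\Sigma_N$ has a subsequence which converges a.e.\ to an element of $\Sigma_N$.

\begin{lemma}\label{lem:sturm}
Let $V=W^{1,p}(0,1)$ or $V=W_0^{1,p}(0,1)$. Each $v\in V$ has a nearest point $z$ in $\Conv_N$ such that $z\in V$ and $z(v-z)=0$ on $[0,1]$. Moreover, $z^{(i)}(v-z)^{(j)}=0$ a.e.\ for $i,j\in\{0,1\}$.
\end{lemma}

\begin{proof}
The projection of $v$ onto the cone $\{u:\sigma u\ge0\}$ is $\sigma(\sigma v)^+$, at distance $\norm{(\sigma v)^-}_H$. By the compactness just noted, some $\sigma\in\Sigma_N$ minimizes this distance. The function $v$ vanishes at each jump of this $\sigma$. Otherwise $\sigma v<0$ on one side of the jump, and a small shift of the jump to that side would decrease the distance. Hence $\sigma v$ and $z:=\sigma(\sigma v)^+$ belong to $V$. Since $v-z=-\sigma(\sigma v)^-$, we have $z(v-z)=0$. The last assertion holds because the derivative of a Sobolev function vanishes a.e.\ on its zero set.
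\end{proof}

\noindent{\it I) Measurable coefficients and Robin boundary conditions.}
Let $V=H^1(0,1)$ or $V=H_0^1(0,1)$, and
\[
 \fra(t,u,v)=\sum_{i,j=0}^1\int_0^1a_{ij}(t,x)u^{(i)}v^{(j)}\dd x+\beta_0(t)u(0)v(0)+\beta_1(t)u(1)v(1).
\]
All coefficients are real, bounded and measurable, and $a_{11}\ge\eta>0$. This is a non-autonomous closed form. We obtain Sturm's theorem on sign changes, which is classical for more regular coefficients (see \cite{Ang88}).

\begin{proposition}
The number of sign changes of a solution of $\dot u+\A(t)u=0$ does not increase with time.
\end{proposition}

\begin{proof}
The point $z$ of Lemma~\ref{lem:sturm} satisfies $\fra(t,z,v-z)=0$. So each $\Conv_N$, $N\ge0$, is invariant by Theorem~\ref{thm:fixed}.
\end{proof}

\noindent{\it II) A quasi-linear problem.}
Let $p\ge2$ and $V=W_0^{1,p}(0,1)$. Let $m(t,x,y)$ be measurable in $(t,x)$ and continuous in $y$, with $0<\eta\le m\le\eta^{-1}$.

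\begin{proposition}
For each $u_0\in\Conv_N$ the problem
\[ \dot u-\partial_x\big(m(t,x,u)\abs{\partial_xu}^{p-2}\partial_xu\big)=0,\qquad u(0)=u_0, \]
has a solution $u\in\MR(0,T)$ such that $u(t)\in\Conv_N$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
Put $\langle B(t,w,v),\phi\rangle=\int_0^1m(t,x,w)\abs{v'}^{p-2}v'\phi'\dd x$. This operator satisfies \eqref{eq:B1} and \eqref{eq:B2}, and it is continuous on $H\times V$ by dominated convergence. The embedding $V\hookrightarrow H$ is compact. The point $z$ of Lemma~\ref{lem:sturm} satisfies $\langle B(t,z,z),v-z\rangle=0$. So (C) holds with $\gamma_v=0$, and Theorem~\ref{thm:viability} applies.
\end{proof}

\section{Appendix: Two auxiliary lemmas}

We prove the two elementary facts used in Section~\ref{sec:viability}. The reflection argument in the first one is taken from \cite[Lemma~4.3]{Die16}.

\begin{lemma}\label{lem:reflection}
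For $y\in\MR(a,b)$ one has
\[ \norm{y(b)-y(a)}_H^2\le8\int_a^b\big(\norm y_V^p+\norm{\dot y}_{V'}^{p'}\big)\dd t . \]
\end{lemma}

\begin{proof}
The function $\zeta(t):=y(t)-y(a+b-t)$ vanishes at $(a+b)/2$. Hence
\[
 \norm{y(b)-y(a)}_H^2=2\int_{(a+b)/2}^b\langle\dot\zeta,\zeta\rangle\dd t\le8\norm{\dot y}_{L^{p'}(a,b;V')}\norm y_{L^p(a,b;V)},
\]
and Young's inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:vitali}
Let $(Y_n)$ be a bounded sequence of non-negative functions in $L^1(0,T)$, and let $(F_n)$ be uniformly integrable. Suppose that, for a.e.\ $t$, we have $F_n(t)\to0$ along every subsequence on which $Y_n(t)$ is bounded. Then $F_n\to0$ in $L^1(0,T)$.
\end{lemma}

\begin{proof}
For each $R>0$ the functions $F_n\mathbf 1_{\{Y_n\le R\}}$ tend to $0$ a.e., and hence in $L^1$ by Vitali's theorem. The set $\{Y_n>R\}$ has measure at most $C/R$. So the integral of $\abs{F_n}$ over it tends to $0$ as $R\to\infty$, uniformly in $n$.
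\end{proof}

\end{document}
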